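# The Square-Root Law for Lyapunov Exponents at Tangent Bifurcations of the Logistic Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the Lyapunov exponent $\lambda$ of the logistic map depends on the distance $\epsilon$ from a tangent bifurcation of any period. No continuum approximation or reinjection model is used. First, we prove that $\lambda\le C\sqrt\epsilon$ for every small $\epsilon$. Next, we show that $\lambda/\sqrt\epsilon$ is asymptotic in measure to a periodic function of the channel passage time. This function is nonzero almost everywhere and takes both signs. The power $1/2$ is therefore correct for most parameters, but its amplitude is not a constant. It follows that $\lambda/\sqrt\epsilon$ has a limit distribution and that the chaotic parameters have a density at the bifurcation.

## 1. Introduction and Background

A periodic orbit destroyed in a tangent bifurcation leaves a narrow channel behind. Orbits cross it slowly, wander for a short time, and enter it again. This is type I intermittency.

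Consider $F(x)=Rx(1-x)$ on $[0,1]$. Let $R_c$ be a parameter with a cycle of least period $q\ge3$ and multiplier $1$, and put $\epsilon=R_c-R>0$. Such a bifurcation is always nondegenerate [Douady & Hubbard, 1984]. In an affine coordinate near a point of the cycle, $F^q$ reads
$$y\mapsto y+ay^2+\epsilon+\cdots,\qquad a=\tfrac12\,\partial_x^2F^q\;\partial_\epsilon F^q>0 .$$
A passage through the channel takes about
$$N=\pi/\sqrt{a\epsilon}$$
iterates of $F^q$. For $R_c=1+\sqrt8$ one has $q=3$ and $a=49\sqrt2$. The Lyapunov exponent
$$\lambda(\epsilon)=\limsup_{k\to\infty}\frac1k\log|DF^k(x)|$$
has the same value for Lebesgue almost every $x$ [Keller, 1990].

Pomeau & Manneville [1980] proposed the law $\lambda\propto\sqrt\epsilon$, and Hirsch *et al.* [1982] developed its continuum theory. In that approximation, Hanssen & Wilcox [1998] derived a single pass exponent proportional to $\epsilon^{1-1/z}$ for an isolated channel of order $z$. For the full logistic map they built a model with three fitted constants, which gives a constant multiple of $\sqrt\epsilon$. Cavalcante & Rios Leite [2004] later reported oscillating corrections to type I scaling laws.

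The closest rigorous work is that of Homburg & Young [2002, 2007]. They showed that attracting cycles and absolutely continuous invariant probability measures (acips) both occur on parameter sets of positive density at a tangent bifurcation. On their set of chaotic parameters they also proved weak convergence of the measures and estimated the frequency of the laminar phase. We know of no earlier proof of the square-root law for the exponent of the logistic map. The obstacle is the critical point, whose orbit changes type infinitely often as $N$ increases by one.

We prove two theorems, valid at every $R_c$ as above.

**Theorem 1.** *There is a constant $C$ such that $\lambda(\epsilon)\le C\sqrt\epsilon$ for all sufficiently small $\epsilon>0$.*

No lower bound holds for all $\epsilon$, because superstable parameters accumulate at $R_c$. To describe typical parameters, write $N=n+\theta$ with $n$ an integer. We call $\theta$ the *phase*.

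**Theorem 2.** *There is a measurable function $\Lambda:\mathbb R\to\mathbb R\setminus\{0\}$ of period $1$ such that*
$$qn\,\lambda\!\left(\frac{\pi^2}{a(n+\theta)^2}\right)\longrightarrow\Lambda(\theta)\qquad(n\to\infty)$$
*in measure on $[0,1]$. It is bounded above, positive on a set of positive measure, and negative on an interval.*

**Corollary 3.** *Let $\epsilon$ be uniform on $(0,\delta)$ and $\Theta$ uniform on $[0,1]$. As $\delta\to0$:*

1. *$\lambda(\epsilon)/\sqrt\epsilon$ converges in distribution to $\frac{\sqrt a}{q\pi}\Lambda(\Theta)$;*
2. *the probability that $\lambda(\epsilon)>0$ tends to $\mathbb P(\Lambda(\Theta)>0)\in(0,1)$;*
3. *with $\lambda^+=\max(\lambda,0)$,*
$$\frac1\delta\int_0^\delta\lambda^+\,d\epsilon\;\sim\;\frac{2\sqrt{a\delta}}{3q\pi}\int_0^1\Lambda^+\,d\theta .$$

Section 2 collects the published tools. Section 3 estimates the channel, and Section 4 proves Theorem 1. Section 5 studies the limiting maps at fixed phase, and Section 6 gives a criterion for convergence of the exponent. Theorem 2 and its corollary are proved in Section 7.

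## 2. Quadratic Map Theory

The logistic map is affinely conjugate to $f(x)=x^2+c$, with $c=R(2-R)/4$, on its maximal bounded invariant interval $X$. We write $|A|$ for Lebesgue measure. The letter $C$ denotes constants independent of $\epsilon$.

An interval $J$ is *well inside* $J'$ if both components of $J'\setminus J$ have length at least $\delta|J|$, for a uniform $\delta>0$. By the Koebe principle, a diffeomorphic branch of an iterate onto $J'$ then has bounded distortion over $J$. The preimage of $J$ is well inside that of $J'$, with a constant that tends to infinity with $\delta$. One pullback through the fold at $0$ also preserves the relation, with a smaller constant.

We use the following standard terms.

- A symmetric open interval $U$ is *nice* if the orbit of its boundary never enters it. Its *pullbacks*, the components of the sets $f^{-s}U$, are nested or disjoint.
- The maximal pullbacks $J$ are the *landing domains*. The first entry map $f^{\tau(J)}:J\to U$ is a diffeomorphism. The components of the sets $U\cap f^{-1}J$ are the *return domains*.
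- The return domain containing $0$ is the *successor* of $U$. Repeatedly taking successors gives the *principal nest*. A level is *central* if the first return of $0$ to it lies in its successor.
- A *child* of $U$ is a pullback $f^{-1}V$, where $V\ni c$ is mapped diffeomorphically onto $U$ by an iterate. Children are nested, and the largest is the successor.

Each landing branch of the successor extends diffeomorphically onto $U$, since it is a landing branch of $U$ followed by return branches that avoid $0$.

**Lemma 4.** *Suppose $U$ is well inside its predecessor. Then its landing branches have bounded distortion, its return domains are well inside it, and the lengths of its children decrease geometrically.*

*Proof.* The first claim is the Koebe principle. Write $U=f^{-1}V$, with $V$ a landing domain of the predecessor. A landing domain of $U$ meeting $f(U)$ is well inside its extension, which lies in $V$. Pulling back by $f$ gives the second claim. For consecutive children $f^{-1}V_1\supset f^{-1}V_2$, the diffeomorphism $V_1\to U$ sends $V_2$ into a return domain. Hence the second child is well inside the first. ∎

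We rely on five published facts.

**(F1)** [Keller, 1990; de Melo & van Strien, 1993]. The exponent is positive exactly when there is an acip $\mu$. In that case all cycles repel, almost every orbit is equidistributed for $\mu$, and the upper limit defining $\lambda$ is a limit, equal to $\int\log|f'|\,d\mu$. A nonrepelling cycle attracts the critical point and almost every point.

**(F2)** (Mañé; see [de Melo & van Strien, 1993, Ch. III]). Let $h$ be unimodal with negative Schwarzian derivative. Let $U$ be an open neighborhood of the critical point meeting every nonrepelling cycle. The points avoiding $U$ for $i$ steps have measure at most $Ce^{-i/C}$, uniformly for maps $C^2$-close to $h$.

**(F3)** Each renormalization window, of any depth, has a straightening homeomorphism $\sigma$ onto $[-2,1/4]$. Fix $\eta>0$. On $\sigma^{-1}[-2,1/4-\eta]$, the map $\sigma$ is quasisymmetric, uniformly over all windows [Lyubich, 2002]. For these parameters the renormalization is conjugate to $x^2+\sigma(c)$ by a uniformly quasisymmetric map that preserves attracting multipliers. This last statement follows from the complex bounds [Levin & van Strien, 1998; Lyubich & Yampolsky, 1997] and the straightening theorem [Douady & Hubbard, 1985].

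**(F4)** Let $c_*>-2$ lie to the left of the period doubling window, with critical orbit missing the orientation reversing fixed point $\alpha$. Let $O\ni c_*$ be the real trace of its Misiurewicz wake, an open interval. There are $s$, $C$ and $\kappa<1$ with the following property. For $c\in O$, let $V_0\supset V_1\supset\cdots$ be the principal nest starting from the component of $\mathbb R\setminus f^{-s}\alpha$ containing $0$. If level $k-1$ is the $l$-th noncentral level and $V_{k+1}$ exists, then:

- (i) $|V_{k+1}|\le C\kappa^l|V_k|$ [Lyubich, 1997, Theorem III];
- (ii) in the parameter interval on which $V_0,\dots,V_{k+1}$ persist, level $k$ is central on a subinterval of relative length at most $C\kappa^l$ [Lyubich, 2000, Theorem A].

These are the real forms of the linear growth of moduli. Quasisymmetric maps distort relative lengths by at most a power. So, by (F3), both estimates also hold for renormalizations with $\sigma(c)\in O$, with constants depending only on $O$. An infinite nest with finitely many central levels implies an acip [Martens & Nowicki, 2000].

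**(F5)** [Avila *et al.*, 2003; Avila & Moreira, 2004]. After any quasisymmetric change of parameter, almost every quadratic map is of one of two types. Either it has an attracting cycle, or it is finitely renormalizable with all cycles repelling and recurrent critical point.

## 3. Tangency Channel Estimates

Let $f_0(x)=x^2+c_0$ be the map at $\epsilon=0$, and let $p$ be the point of its neutral cycle nearest $0$. We treat $p<0$, the other case being its mirror image. Put $g=f^q$.

Take the last renormalization of $f_0$ with period less than $q$, or $f_0$ itself if there is none. Let $Z$ be the $f$-orbit of its orientation reversing fixed point, continued to small $\epsilon$. When $f^s(0)\notin Z$, let $P_s$ be the component of $\mathbb R\setminus f^{-s}Z$ containing $0$. The successor of $P_s$ is $P_{s+r}$, where $r$ is the return time of $0$.

Fact (F4) applies to this renormalization for all small $\epsilon$. At $\epsilon=0$ its nest decreases to $[p,-p]$, and the return times are eventually $q$. Fix two deep consecutive levels $A_0\supset\bar A_1$ and continue them to $\epsilon>0$. Then $g:A_1\to A_0$ is unimodal with a maximum at $0$, and Taylor's formula gives
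$$x-g(x)\asymp(x-p)^2+\epsilon\qquad(x\in A_1).$$

Write the following levels as $A_j=(b_j,-b_j)$, so that $g(b_{j+1})=b_j$. Let $M$ be the first index with $g(0)\notin A_M$. Comparing sums with integrals gives
$$\sum_{j<M}(b_{j+1}-b_j)^{1-\gamma}\asymp\int_{A_1}\frac{dx}{((x-p)^2+\epsilon)^\gamma}. \tag{1}$$
This is bounded for $\gamma<1/2$. The choice $\gamma=1$ gives $M\asymp N$.

Set $I=A_{M-1}$ and $\hat I=A_{M-2}$. Since $g^2(0)\le b_{M-1}<g(0)$, the interval $I$ has length bounded below and is well inside $\hat I$. Both stay away from the neutral cycle.

If $x\in\hat I$, then $g^3(x)\le b_{M-2}$, and the $g$-orbit of $x$ moves left within $A_0$ for $M-2$ steps. Hence
$$\text{three consecutive returns to }\hat I\text{ take at least }N/C\text{ steps.}\tag{2}$$

Call a family of nice intervals *tame* if their landing domains cover almost all of $X$ and, for uniform $\gamma>0$ and $C$,
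$$\sum_J|J|^{1-\gamma}e^{\gamma\tau(J)/N}\le C. \tag{3}$$
Let $I=I_0\supset I_1\supset\cdots$ be the principal nest of $I$. By Lemma 4, for fixed $k$ the interval $I_k$ is well inside its predecessor.

**Lemma 5.** *The intervals $I$ are tame. For fixed $k$ and $\eta>0$, so are the intervals $I_k$ of length at least $\eta$.*

*Proof.* Fact (F2) and the bound $|J|\ge4^{-\tau(J)}|A_1|$ show that $A_1$ is tame.

We use the following step to pass from a tame interval $V$, whose landing branches have bounded distortion, to a nice $U\subset V$ of length bounded below. Suppose almost all of $V\setminus U$ is divided into intervals mapped onto $V$ without entering $U$ earlier. Suppose also that these branches satisfy (3) and that all their compositions have bounded distortion.

The domains $Q$ of the $j$-fold compositions then satisfy, for some $\kappa<1$,
$$\sum_Q|Q|\le C\kappa^j,\qquad\sum_Q|Q|^{1-\gamma}e^{\gamma\tau(Q)/N}\le C^{j+1}.$$
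By Hölder's inequality, the second sum decays geometrically once $\gamma$ is replaced by a sufficiently small exponent. Each $Q$ contributes one landing domain of $U$. Summing over $j$ and composing with the landing branches of $V$ shows that $U$ is tame.

Take first $V=A_1$ and $U=I$. For $1\le j\le M-2$, the map $g^j$ sends each component of $A_j\setminus\bar A_{j+1}$ onto $(b_0,b_1)$. Its distortion is bounded, because the intermediate intervals are disjoint and stay away from $0$. Follow it by the landing branches of $A_1$. The resulting branches satisfy (3), by (1). Each extends onto $A_0$ from an interval inside $A_1$, so all compositions have bounded distortion.

Next take $V=I_k$ and $U=I_{k+1}$, with the return branches that avoid $0$. They satisfy (3) and have bounded distortion, because $|f'|\ge|I_{k+1}|$ on them. In a composition, all branches but the last are controlled together by the Koebe principle, since return domains are well inside $I_k$. ∎

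Let $T$ and $\tau$ be the return map and return time of one of these tame intervals $U$. If $f(x)\in J$, then $|T'(x)|\le C/|J|$. Since $|f^{-1}A|\le2|A|^{1/2}$, inequality (3) gives
$$\bigl|\{x\in U:\ \tau(x)/N+\log^+|T'(x)|>u\}\bigr|\le Ce^{-u/C}. \tag{4}$$

## 4. The Upper Bound

We first limit how strongly the critical point can concentrate orbits. Part (a) below is due to Guckenheimer [1979]. Part (b) is of the same type as estimates of Nowicki & Sands [1998] and Levin *et al.* [2016], but its loss counts returns to $I$ instead of iterates.

**Lemma 6.** *Suppose all cycles repel. Let $x_i=f^i(x)$ be an orbit in $X$ that is not eventually periodic.*

*(a) If $|x_s|<|x_i|$ for all $i<s$, then $|Df^s(x)|\ge1$.*

*(b) If $x\in I$ and $x_s$ is its $j$-th return to $I$, then $|Df^s(x)|\ge C^{-j}\min_{i\le s}|x_i|$.*

*Proof.* The numbers $|x_i|$ are distinct.

(a) Splitting at successive record minima, we may assume $|x_s|<x<|x_i|$ for $0<i<s$. Take the maximal interval around $x$ on which these inequalities hold, and let $z$ be an endpoint. Since $0$ is not periodic, $z>0$.

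Either $|f^sz|=z$, or $|f^iz|=z$ for some $0<i<s$. In the latter case the sequence $|f^jz|$ is periodic and at least $z$, so again $|f^sz|=z$. Thus $z$ or $-z$ is fixed by $f^s$, and $|Df^s(z)|>1$. The minimum principle for negative Schwarzian derivative proves (a).

(b) First suppose $|x_0|<\rho=|x_s|<|x_i|$ for $0<i<s$. Put $D_i=|Df^i(x_1)|$ and $D=D_{s-1}$. If $x_i$ lies in the landing domain $J$ of $I$, bounded distortion and (a) give $|Df^{s-i}(x_i)|\ge1/(C|J|)$. The landing domains met between consecutive returns are disjoint. Hence
$$\sum_{i<s}D_i\le CjD.$$

Suppose that $8\rho\sum_{i<s}D_i\le1/2$. For $|z|\le2\rho$, put $\delta_i=|f^{i+1}z-x_{i+1}|$. Induction gives
$$\delta_i\le4\rho^2D_i\prod_{l<i}(1+\delta_l/\rho)\le8\rho^2D_i\qquad(i<s).$$
The same product bound gives $|Df^s(z)|\le8\rho D\le1/2$. Thus $f^s$ contracts $[-2\rho,2\rho]$ into itself, which is impossible. Consequently $D\ge1/(Cj\rho)$, and
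$$|Df^s(x)|\ge\frac{|x_0|}{Cj\,|x_s|}.$$

For a general segment, use (a) up to its point nearest $0$. Split the remainder at the successive minima of the remaining tails, all of which lie in $I$. Apply the last inequality to each piece. The ratios telescope, and (b) follows. ∎

**Proof of Theorem 1.** By (F1) we may assume that there is an acip, so all cycles repel. Let $\hat T$ be the return map of $\hat I$. For a small $\gamma>0$, put
$$X_k=I\cap\hat T^{-k}I,\qquad S_k=\int_{X_k}|D\hat T^k|^\gamma\,dx .$$

Call $k\ge1$ *full* for $x\in X_k$ if $\hat I$ pulls back diffeomorphically along the orbit from $x$ to $\hat T^kx$. Let $S_k'$ be the part of $S_k$ coming from points with no full index below $k$. The points whose first full index is $j$ form intervals mapped onto $I$ with bounded distortion. Therefore
$$S_k\le S_k'+C\sum_{0<j<k}S_j'S_{k-j}. \tag{5}$$

We claim that $S_k'\le C^k$. Let $x$ contribute to $S'_k$, and let $j<k$ be the last index with $\hat T^jx\in I$. If $j>0$, pull $\hat I$ back from index $j$. As $j$ is not full, we meet an interval containing $0$. The first one met is a child of $\hat I$, so it lies in $I$. Its index is again either $0$ or not full, and we repeat.

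This splits the first $j$ returns into transitions from children to $\hat I$. A child is determined by the number of returns its transition uses, and the transition is monotone on each half of the child. So $x$ lies in one of at most $4^j$ intervals $Q\subset I$ on which $\hat T^j=f^s$ is monotone and the first $j$ return times are constant.

For $A\subset I$ and $0<\delta\le2$,
$$|Q\cap f^{-s}A|\le2(j+1)\delta+C^{j+1}|A|/\delta .$$
The first term covers orbits that come within $\delta$ of $0$. Their closest approach occurs at one of $j+1$ times, and Lemma 6(a) applies at that time. The second term covers the other orbits, by Lemma 6(b).

Take $\delta=|A|^{1/2}$ and use (4) for the return map $T$ of $I$. For small $\gamma$ this gives
$$\int_{Q\cap f^{-s}I}|T'\circ f^s|^{2\gamma}\le C^{j+1}.$$
Also $\int_Q|Df^s|^{2\gamma}\le C$, by monotonicity. Since $D\hat T^k(x)=Df^s(x)\,T'(f^sx)$, the Cauchy–Schwarz inequality and summation over $Q$ and $j$ prove the claim.

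Now (5) gives $S_k\le C^k$. By the Borel–Cantelli lemma, almost every $x\in I$ satisfies $\log|D\hat T^k(x)|\le Ck$ for all large $k$ with $x\in X_k$. There are infinitely many such $k$, by Lemma 5. By (2), the $k$ returns take at least $\lfloor k/3\rfloor N/C$ steps. The exponent is a limit, so $\lambda\le C/N$. ∎

## 5. The Limiting Maps

Let $f_{n,\theta}$ be the map with $N=n+\theta$, where $\theta$ may be complex. Let $\mathcal B$ be the open complex basin of the neutral cycle of $f_0$. Its real components are the landing domains of $(p,-p)$, and they cover almost all of $X$. We use Lavaurs' theorem in the following form.

**(F6)** [Lavaurs, 1989; Douady, 1994; Shishikura, 2000]. For each integer $j$, the maps $f_{n,\theta}^{qn+j}(x)$ converge locally uniformly on $\mathcal B\times\mathbb C$. Denote the limit for $j=0$ by $L_\theta$. On $(p,-p)$,
$$L_\theta(x)=\Psi(\Phi(x)-\theta).$$
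Here $\Phi$ is a real attracting Fatou coordinate, tending to $+\infty$ at $\pm p$. The function $\Psi$ is a real repelling parametrization, with $f_0^q(\Psi(w))=\Psi(w+1)$ and $\Psi(w)\uparrow p$ as $w\to-\infty$. For large $j$ and $n$, the iterates with times between $j$ and $qn-j$ stay arbitrarily near the cycle, locally uniformly in $x$.

For $\mathbf s=(m,j)$ put $\mathbf s(n)=qmn+j$ and
$$G_\theta^{\mathbf s}=\lim_{n\to\infty}f_{n,\theta}^{\mathbf s(n)} .$$
We regard $G_\theta^{\mathbf s}(x)$ as defined when $x,L_\theta x,\dots,L_\theta^{m-1}x\in\mathcal B$. This is an open condition on $(x,\theta)$. For real $\theta$ it holds almost everywhere in $X$, since $L_\theta$ is analytic and nowhere locally constant.

The number $M$ is the first $i$ with $g^i(0)\le b_1$, so (F6) gives $M=N+O(1)$. Apart from countably many phases, $M-n$ is eventually constant. Whenever it is, the interval $I$ converges, because $\Phi$ and $\Psi$ turn the passage into a translation. We write $I_k^n$ for the nest of $f_{n,\theta}$.

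**Lemma 7.** *Let $(x(u),\theta(u))$, $0\le u\le1$, be a real path. If $G^{\mathbf s}$ is defined along it for $u<1$ but not at $u=1$, then it takes a value in $Z$.*

*Proof.* Let $i<m$ be the first index with $L^i(x(1))\notin\mathcal B$. Then $L^i(x(u))$ tends to an endpoint of a real component of $\mathcal B$. Hence $G^{(i+1,j)}(x(u))=f_0^r(\Psi(w(u)))$, with $r$ fixed and $w(u)\to+\infty$.

Choose a real $w_0$ with $\Psi(w_0)=b_0$. Then $\Psi(w_0+l)\in Z$ for all large integers $l$, so $G^{(i+1,j)}$ takes a value in $Z$ along the path. Since $Z\cap\mathcal B=\emptyset$, we must have $i+1=m$. ∎

**Lemma 8.** *Fix a real $\theta$ and suppose $I_k^n$ converges to a nondegenerate interval $U$. Then almost all of $X$ is covered by disjoint open intervals $J$ with the following properties. Each $J$ is a limit of landing domains with times $\mathbf t(n)$, for a fixed $\mathbf t$, and $G^{\mathbf t}:J\to U$ is a diffeomorphism. The complement $K(\theta)$ is the Hausdorff limit of the nonlanding sets and has Hausdorff dimension less than $1$.*

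*Proof.* For almost every $y$, all $G^{\mathbf t}$ are defined at $y$, have nonzero derivative there, and take values outside $\partial U$. By (3) and Fatou's lemma, we may also assume that the landing time of $y$ is $O(n)$ along a subsequence.

By the last assertion of (F6), visits to $I^n_k$ up to such a time occur only within bounded distance of multiples of $qn$. So there is a lexicographically first $\mathbf t$ with $G^{\mathbf t}(y)\in U$. For all large $n$, the landing time equals $\mathbf t(n)$ on a fixed neighborhood of $y$.

All critical values of the iterates are real. The inverse branches therefore extend to $(\mathbb C\setminus\mathbb R)\cup I_k^n$ and form a normal family. They converge near $G^{\mathbf t}(y)$, hence throughout $U$, and by bounded distortion the endpoints converge too. Let $J$ be the image of the limit. Wherever $G^{\mathbf t}$ is defined on $J$ it takes values in $U$, so Lemma 7 shows that it is defined on all of $J$.

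The set $K(\theta)$ is null, so the endpoints of these intervals are dense in it. This gives Hausdorff convergence. Finally, (3) gives $\sum|J|^{1-\gamma}<\infty$, which implies $\dim K(\theta)\le1-\gamma$ [Besicovitch & Taylor, 1954]. ∎

The next proof applies the parapuzzle method [Lyubich, 2000] on discs of fixed size in the phase.

**Proposition 9.** *For almost every $\theta$ and every $k$, the interval $I_k^n$ exists for large $n$ and has a nondegenerate limit, and $c_0$ lies in one of its limiting landing domains.*

*Proof.* We use induction on $k$. Take a phase at which $M-n$ is eventually constant and the assertion holds for all smaller indices. Then $I_k^n=P_{\mathbf s(n)}$ for a fixed $\mathbf s$. Composing the limiting return branches shows that
$$\xi(\theta)=G_\theta^{\mathbf s}(0)$$
is defined and lies outside $Z$. Let $W$ be the maximal interval around this phase on which both properties of $\xi$ hold. There are only countably many pairs $(\mathbf s,W)$.

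On a compact subinterval of $W$, we have $f_{n,\theta}^{\mathbf s(n)}(0)\notin Z$ for large $n$. The return times defining the nest through level $k$ are then constant there. Thus at every phase in $W$, the interval $I_k^n=P_{\mathbf s(n)}$ contains a fixed neighborhood of $0$. Lemma 8, applied level by level, shows that it converges. It remains to prove that
$$E=\{\theta\in W:c_0\in K(\theta)\}$$
is null.

*A local alternative.* Let $\Gamma$ consist of $Z$ and the external rays landing on it. This set is forward invariant and moves holomorphically near $c_0$. For real parameters it meets $\mathbb R$ only in $Z$. Given $\theta_1\in W$, there is therefore a complex disc $D$ centered at $\theta_1$ on which $f_{n,\theta}^{\mathbf s(n)}(0)\notin\Gamma$ for all large $n$.

It follows that $f^{-\mathbf s(n)}\Gamma$ moves holomorphically over $D$, and that $c$ stays in one component $\Omega$ of the complement of $f^{-(\mathbf s(n)-1)}\Gamma$. For real $\theta$, the real trace of $f^{-1}\Omega$ is $I_k^n$.

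By successive pullbacks, the motion extends to every preimage of $Z$ whose orbit avoids $f^{-1}\Omega$. Indeed, the image of such a point cannot cross $\partial\Omega$, so it never meets $c$. The real points of this kind are dense in the nonlanding set of $I^n_k$, and they stay real for real $\theta$.

Extend these motions to $\mathbb C$ [Słodkowski, 1991] and take a subsequential limit $H_\theta$. By Lemma 8, $H_\theta(K(\theta_1))=K(\theta)$ for real $\theta\in D$. Hence
$$E\cap D=\{\theta\in D\cap\mathbb R:\chi(\theta)\in K(\theta_1)\},\qquad\chi(\theta)=H_\theta^{-1}(c_0).$$
The map $\chi$ is constant or quasiregular, with dilatation tending to $1$ at $\theta_1$ [Douady & Hubbard, 1985, Ch. IV]. Preimages under a nonconstant quasiregular map increase dimension by at most the factor of its dilatation. Since $\dim K(\theta_1)<1$, the set $E$ either is null near $\theta_1$ or contains a neighborhood of it. By connectedness, $E$ is null or $E=W$.

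*Excluding $E=W$.* The interval $W$ has a finite left endpoint, because $\Psi(\Phi(0)-\theta)$ keeps meeting $Z$ as $\theta\to-\infty$. By Lemma 7, $\xi$ is defined at that endpoint, so its value there is in $Z$. Thus $\xi(W)$ contains a one-sided neighborhood of a point of $Z$.

The real components of $\mathcal B$ are dense in $X$, and their closures miss $Z$. The neighborhood therefore contains a whole component, and hence a preimage of $0$. We conclude that
$$G_\theta^{\mathbf u}(0)=0\quad\text{for some }\theta\in W\text{ and some }\mathbf u=(m,j)\text{ with }m\ge1. \tag{6}$$
At this phase a fixed neighborhood of $c_0$ lands in $I_k^n$ for large $n$, so the phase is not in $E$. ∎

## 6. Convergence of Chaotic Exponents

We need a density bound that does not depend on the time spent in the channel. The following is a scale invariant version of an estimate of Bruin *et al.* [2008], and it follows their induction over children.

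**Lemma 10.** *There are absolute constants $\eta_*>0$ and $C$ with the following property. Suppose $f$ has an acip $\mu$ and an infinite principal nest $U_{-2}\supset U_{-1}\supset\cdots$ with $|U_{k+1}|\le\eta_*|U_k|$ for all $k$. Then*
$$\mu(A)\le C\,(|A|/|U_0|)^{1/4}\,\mu(U_0)\qquad(A\subset U_0).$$

*Proof.* Rescale so that $|U_0|=1$, and put $\mu_t=\sum_{i<t}f^i_*(\mathrm{Leb}|_X)$. Let $u$ be the least constant such that
$$\mu_t(A)\le u\,r^{1/2}|A|^{1/4}\qquad\text{whenever }A\subset(-r,r)\subset U_0 .$$
It is finite, because the density of $\mu_t$ has finitely many inverse square-root singularities and none is at $0$.

Fix a large $\ell$. Given $A\subset(-r,r)$, let $U=U_k$ be the smallest level with $|U|\ge\ell r$. For small $\eta_*$ we have $k\ge-1$. Each pullback of $U$ is either diffeomorphic or passes through a child.

If $k\ge0$, the Koebe principle bounds the contribution of diffeomorphic pullbacks to $\mu_t(A)$ by
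$$C\frac{|A|}{|U|}\mu_t(U)\le Cu|A||U|^{-1/4}\le Cu\,\ell^{-1/4}r^{1/2}|A|^{1/4}.$$
If $k=-1$, it gives instead $C|A|\mu_t(U_0)\le C\mu_t(U_0)\,r^{1/2}|A|^{1/4}$.

A child $Y$ of order $s$ contributes at most $\mu_t(A_Y)$, where $A_Y=Y\cap f^{-s}A$. If $A_Y$ is nonempty, $f^s(Y)$ stretches from $A$ to $\partial U$. The Koebe principle then gives $|fA_Y|\le C|fY||A|/|U|$. So the part of $A_Y$ in a shell $\rho/2\le|x|<\rho$ has measure at most $C|Y|^2|A|/(\rho|U|)$. Summing over dyadic shells yields
$$\mu_t(A_Y)\le Cu\,|Y|^{3/4}(|A|/|U|)^{1/4}.$$
The children decrease geometrically from $U_{k+1}$, whose length is at most both $\ell r$ and $\eta_*|U|$. Their total contribution is at most $Cu\,\eta_*^{1/4}\ell^{1/2}r^{1/2}|A|^{1/4}$.

Choosing $\ell$ large and then $\eta_*$ small gives $u\le u/2+C\mu_t(U_0)$. Divide by $t|X|$ and let $t\to\infty$. By (F1) the assertion follows for open sets, and hence for Borel sets. ∎

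Fix $\theta$ and an infinite set of $n$. Say that principal nests $U^n_{-2}\supset U^n_{-1}\supset\cdots$ inside $I$ *converge* if the following hold.

- Each $U_k^n$ has a nondegenerate limit $U_k$.
- Almost every point of $U_0$ lies in a limit of return domains of $U_0^n$ and, for each $k\ge1$, in a limit of landing domains of $U_k^n$. In each case the times have the form $\mathbf t(n)$ and the branches converge to $G^{\mathbf t}$.
- The return maps $T_n$ of $U_0^n$ satisfy (4) uniformly in $n$.

Then $T_n$ converges almost everywhere, with its derivative, to a nonsingular map $T$. The return times satisfy $\tau_n(x)/(qn)\to m(x)$, the number of channel passages.

**Proposition 11.** *Suppose the nests converge and satisfy the hypotheses of Lemma 10, with $\eta_*$ sufficiently small. Then $T$ has a unique acip $\nu$, and along the given set of $n$,*
$$qn\,\lambda(f_{n,\theta})\longrightarrow\frac{\int\log|T'|\,d\nu}{\int m\,d\nu}\in(0,\infty). \tag{7}$$

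*Proof.* We first show that $T$ is ergodic for Lebesgue measure. Let $A$ be invariant with positive measure, and let $x$ be a typical density point. The limiting landing domains of $U_k$ around $x$ shrink to $x$, since each is well inside the previous one. They are mapped onto $U_k$ with uniformly bounded distortion. By (2), these branches are almost everywhere iterates of $T$. Hence $|A\cap U_k|/|U_k|\to1$. This cannot hold for both $A$ and its complement, so $T$ is ergodic and has at most one acip.

Let $\nu_n$ be the normalized restriction of the acip of $f_{n,\theta}$ to $U_0^n$. It is $T_n$-invariant. By Lemma 10, its density is bounded in weak $L^{4/3}$, and hence in $L^{5/4}$. For continuous $\varphi$, we have $\varphi\circ T_n\to\varphi\circ T$ in $L^5$. So every weak limit of the densities is $T$-invariant, and they converge weakly to the density of the unique acip $\nu$.

Let $x\in U_0^n$, and let $J$ be the landing domain containing $f(x)$. As in Lemma 4, $|fU_0^n|\ge\delta|J|$, where $\delta\to\infty$ as $\eta_*\to0$. Thus
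$$|T_n'(x)|\ge\frac{\delta\,|x|}{C\,|U_0^n|} \tag{8}$$
with an absolute constant $C$. By (4) and (8), the functions $\log|T_n'|$ and $\tau_n/(qn)$ have uniformly bounded moments of all orders. They therefore converge in $L^5$, and we may pass to the limit in Kac's formula
$$\lambda(f_{n,\theta})=\frac{\int\log|T_n'|\,d\nu_n}{\int\tau_n\,d\nu_n}.$$

The limiting denominator in (7) is positive by (2). Lemma 10 bounds $\int\log(|U_0^n|/|x|)\,d\nu_n$ by an absolute constant. So (8) makes the numerator at least $1$ when $\eta_*$ is small. ∎

## 7. The Limit Law

**Proof of Theorem 2.** We work on an arbitrary bounded interval of phases and discard the null set of Proposition 9. For each remaining phase, the return time of $0$ to $I_k^n$ is eventually $\mathbf r_k(n)$. Level $k$ is central in the limit if $\mathbf r_{k+1}=\mathbf r_k$. There are two cases.

*Case 1: infinitely many levels are noncentral.* Let $\mathcal C_{n,l}$ be the set of phases for which the nest of $f_{n,\theta}$ in (F4) is finite, or has a central level after its $l$-th noncentral level. Finite nests form a null set by (F5). In the other situation, the first such central level immediately follows the $l'$-th noncentral level, for some $l'\ge l$.

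For fixed large $l'$, the parameter intervals of (F4)(ii) are disjoint. Those that concern us lie in a bounded range of phases, because $M$ is constant on each and $M=N+O(1)$. The map $\theta\mapsto c$ has bounded distortion on that range. Summing over $l'$ gives, uniformly in $n$,
$$|\mathcal C_{n,l}|\le C\kappa^l. \tag{9}$$

By Fatou's lemma, almost every phase of this case lies outside $\mathcal C_{n,l}$ for some $l$ and infinitely many $n$. For those $n$, (F4) supplies an acip and ratios at most $\eta_*$ beyond a fixed level $I_k^n$. The nests converge, by (4), Lemma 8 and Proposition 9.

Define $\Lambda(\theta)$ by (7). It does not depend on $l$, since the sets $\mathcal C_{n,l}$ decrease with $l$. For each large $l$,
$$\mathbf 1_{\{\theta\notin\mathcal C_{n,l}\}}\bigl(qn\,\lambda(f_{n,\theta})-\Lambda(\theta)\bigr)\longrightarrow0$$
at almost every phase of this case. With (9), this proves convergence in measure to a positive finite limit.

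*Case 2: all levels from $k$ on are central.* Let $\mathbf r=(m,j)$ be their return time. Let $W$ be the interval attached to $I_{k+1}$ in Proposition 9. On $W$, the limiting maps
$$h_\theta=G_\theta^{\mathbf r}:I_{k+1}\to I_k$$
form an analytic unimodal family with negative Schwarzian derivative. Suppose $0$ is a minimum, the other orientation being symmetric.

The derivative $h_\theta'$ has no positive local minimum, and $h_\theta(x)>x$ at the right endpoint. So the critical orbit can remain in $I_{k+1}$ in only three ways:

1. there is a fixed point of multiplier $1$, and $h_\theta''\ne0$ there;
2. there is a repelling fixed point $b>0$ with $h_\theta(0)=-b$;
3. there is a repelling fixed point $b>0$ with $|h_\theta(0)|<b$, and no fixed point has multiplier $1$.

Each of the first two conditions defines a closed analytic subset of $W$. Neither holds at the phase in (6), since in both the critical orbit never returns to $0$. These subsets are therefore discrete, and we may assume the third condition.

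It persists for $f_{n,\theta}^{\mathbf r(n)}$ when $n$ is large and $\theta$ lies in a small compact interval $W_0$. On $W_0$ define
$$\Lambda(\theta)=\lambda(h_\theta)/m,$$
where $h_\theta$ is restricted to $[-b,b]$.

The corresponding parameters lie in one renormalization window. That window has bounded length in $\theta$, because $M$ is constant on it. The straightenings $\sigma_n$ stay away from $1/4$ on $W_0$, because the fixed point multipliers stay away from $1$. By (F3), the maps $\sigma_n|W_0$ are uniformly quasisymmetric, with images of length bounded below.

It suffices to prove convergence in measure along a further subsequence of any subsequence. We may therefore assume that $\sigma_n$ converges uniformly to a quasisymmetric embedding $\sigma$. Apply (F5) to $\sigma$, and discard the countably many superstable parameters.

If $x^2+\sigma(\theta)$ has an attracting cycle, the renormalizations have attracting cycles of fixed period, with multipliers converging to its multiplier. These cycles converge to the unique attracting cycle of $h_\theta$. Thus $qn\,\lambda(f_{n,\theta})\to\Lambda(\theta)\in(-\infty,0)$.

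Otherwise $x^2+\sigma(\theta)$ is finitely renormalizable, with repelling cycles and recurrent critical point. The critical point of $h_\theta$ is not periodic, since otherwise $\sigma(\theta)$ would be superstable. Passing to the limit in finite itineraries shows that the two maps have the same nonperiodic kneading sequence. Hence all cycles of $h_\theta$ repel, and the maps are topologically conjugate [Guckenheimer, 1979].

The nest of the last renormalization of $h_\theta$ therefore has infinitely many noncentral levels, and each level persists for large $n$. By (F2), the corresponding nests of $f_{n,\theta}$ converge in the sense of Section 6. Fact (F4), in its form for renormalizations, gives (9) for these nests on a neighborhood of the phase.

The argument of Case 1 now applies to the phases in that neighborhood for which this renormalization is the last. By Kac's formula for $h_\theta$, the limit (7) is $\lambda(h_\theta)/m>0$. Countably many such sets cover the remaining phases of $W_0$, and countably many intervals $W_0$ cover Case 2. This proves convergence in measure.

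*Properties of the limit.* We have shown that $\Lambda$ is finite and nonzero almost everywhere. It has period $1$ because $f_{n,\theta+1}=f_{n+1,\theta}$. It is bounded above by Theorem 1.

Near the phase in (6), the map $G_\theta^{\mathbf u}$ has a fixed point with multiplier of modulus less than $1/2$. This persists for large $n$, so $\Lambda$ is negative on an interval. In particular Case 2 occurs.

Take the windows belonging to one phase of Case 2. Their lengths in $\theta$ are bounded above and below. Fix a parameter interval $\Delta$ of (F4)(ii) in the quadratic family, with $l$ large. By (F3), the phase length of $\sigma_n^{-1}\Delta$ is bounded below. By (F4) and (F5), at least half of it has an infinite nest with no further central level, and hence an acip.

So the measure of $\{\theta\in[0,1]:\lambda(f_{n,\theta})>0\}$ stays bounded below. Since $\Lambda\ne0$ almost everywhere, $\Lambda$ is positive on a set of positive measure. ∎

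**Proof of Corollary 3.** If $\epsilon$ is uniform on $(0,\delta)$, then $N$ has density proportional to $N^{-3}$ on $(\pi/\sqrt{a\delta},\infty)$. This density is asymptotically constant on each unit interval. Also
$$\frac{\lambda}{\sqrt\epsilon}=\frac{\sqrt a}{q\pi}\,qN\lambda .$$
Theorem 2 gives the first assertion. The second follows because $\Lambda$ has no atom at $0$.

By Theorem 1, the functions $qn\lambda^+$ are uniformly bounded, so they converge to $\Lambda^+$ in $L^1[0,1]$. Averaging over unit intervals of $N$ and using $\delta^{-1}\int_0^\delta\sqrt\epsilon\,d\epsilon=\frac23\sqrt\delta$ gives the third. ∎

## 8. Summary and Conclusions

At every tangent bifurcation of the logistic map, the Lyapunov exponent is at most $C\sqrt\epsilon$, with no parameters excluded. In the sense of convergence in measure,
$$\lambda(\epsilon)=\frac{\sqrt{a\epsilon}}{q\pi}\left[\Lambda\!\left(\frac{\pi}{\sqrt{a\epsilon}}\right)+o(1)\right].$$
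The function $\Lambda$ is the logarithmic expansion per channel passage of the limiting dynamics. It replaces the fitted amplitude of the earlier models. Since it takes both signs, $\lambda/\sqrt\epsilon$ has no limit along any parameter set of full density. A constant amplitude does appear after averaging $\lambda^+$ over the parameter.

The proof gives no rate of convergence, and we have not evaluated $\Lambda$ numerically. Tangencies of order $z>2$ do not occur in the logistic family and are not covered here.
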